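\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{The number of isolated orthogonal complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
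\maketitle

\begin{abstract}
We determine the order of growth of the largest number $\nu_n$ of isolated orthogonal complex structures that a smooth Riemannian manifold of dimension $2n$ can carry: $\log \nu_n$ is bounded above and below by positive multiples of $n^2$. In particular, a metric has either infinitely many local orthogonal complex structures, or at most $2^{n^2/2+o(n^2)}$ of them.

The upper bound comes from a count of the isolated zeros of the differential ideal generated by the curvature obstruction. It requires no analyticity or non-degeneracy assumption. The lower bound is realised on compact nilmanifolds.

We also give, for every $n\geq3$, an explicit metric on the $2n$-torus for which every connected open set carries exactly $4^{n-1}$ orthogonal complex structures of each orientation. In dimension six this is sixteen.
\end{abstract}

\noindent\textbf{Keywords:} orthogonal complex structures; twistor spaces; curvature; differential ideals; nilmanifolds

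\section{Introduction}
Let $(M,g)$ be a smooth Riemannian manifold of dimension $2n\geq4$, with Levi-Civita connection $\nabla$ and curvature tensor $R$. All tensors will be extended complex-multilinearly to $T^\C M$. An \emph{orthogonal complex structure}, or \emph{OCS}, on an open subset of $M$ is an integrable almost complex structure $J$ that preserves $g$. We identify $J$ with its bundle $\alpha$ of $(0,1)$-vectors. Thus an OCS is an involutive rank-$n$ subbundle of $T^\C M$ on which $g$ vanishes. Its value at $p$ lies in the \emph{twistor fibre} $\mcZ_p$ of maximal isotropic subspaces of $T_p^\C M$, or equivalently of projective pure spinors. This variety has one component for each orientation, and its dimension is
\[
 d:=\tfrac12 n(n-1)\,.
\]

Write $\mcJ_p\subset\mcZ_p$ for the set of values at $p$ of all OCSs defined near $p$. This set is empty for a general metric, and is the whole of $\mcZ_p$ for a flat one, where OCSs depend on arbitrary holomorphic functions \cite{BSV}. Our subject is its discrete part. We call an OCS \emph{isolated} if, at every point $p$ of its domain, its value is an isolated point of $\mcJ_p$. We say that $g$ is of \emph{finite type} if $\mcJ_p$ is finite for all $p$.

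Let $\nu_n$ be the supremum of the number of isolated OCSs on a Riemannian $2n$-manifold that induce the same orientation and are pairwise distinct at some point. Let $k_n\leq\nu_n$ be the same supremum over metrics of finite type.

The problem of describing the set of OCSs of a metric, and of finding how large it can be when it is discrete, goes back to Salamon \cite{Sal}. In dimension four the answer is classical. The value of an OCS is a root of the self-dual Weyl tensor, which is a quartic on $\mathbb{CP}^1$. If this quartic vanishes on an open set, there are infinitely many OCSs \cite{AHS}. Otherwise there are at most two pairs $\pm J_1$, $\pm J_2$, and both can be integrable \cite{Kob}; see also \cite{Pon}. Hence $k_2=\nu_2=4$.

In higher dimensions, the results known to us concern particular metrics. A product of $n$ surfaces has $2^{n-1}$ evident OCSs of each orientation. Apostolov, Grantcharov and Ivanov \cite{AGI} showed that $(\mathbb{CP}^1)^3$ and the six-dimensional flag manifold have no local OCSs besides the invariant ones. Abbena, Garbiero and Salamon \cite{AGS} found a six-dimensional nilmanifold with exactly four invariant OCSs of a given orientation.

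The difficulty for $n\geq3$ is that the zero set of the curvature obstruction $R|_\alpha$ may have components of intermediate dimension. On these, individual OCSs are singled out only by derivatives of $R$, possibly of high order and with high multiplicity.

We shall prove that
\begin{itemize}
\item $\nu_n=2^{\Theta(n^2)}$, and more precisely,
\begin{equation}\label{eq-main}
 \tfrac19\log_2\!\left(\tfrac43\right) n^2-O(n)\;\leq\;\log_2\nu_n\;\leq\;\tfrac12 n^2+O(n^{5/3}\log n)\,;
\end{equation}
\item $k_n\geq4^{n-1}$ for all $n$, and $16\leq k_3\leq\nu_3\leq120$.
\end{itemize}
We do not determine the constant in the exponent of $\nu_n$, the order of growth of $k_n$, or the exact value of either number for any $n\geq3$.

B\'ezout-type estimates for general algebraic differential equations are due to Hrushovski and Pillay \cite{HP}, Freitag and Le\'on S\'anchez \cite{FLS}, and Binyamini \cite{Bin}. We do not use them, since \eqref{eq-main} calls for a bound that is only singly exponential in the number $d$ of unknown functions. Our method is to pass to the normal cone at each isolated solution, which disposes of multiplicities. We then show that it is enough to keep those components of the tensors $\nabla^jR|_\alpha$ in which all but two indices belong to a fixed set of size $O(n^{2/3})$. These equations are quadratic in almost all of the unknowns.

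\paragraph{Structure of the paper:}
Sections \ref{sec-ideal} and \ref{sec-forms} are algebraic. Proposition \ref{prop-count} bounds the number of isolated zeros of a differential ideal of curvature type. Proposition \ref{prop-forms} provides five $2$-forms with many rigid common isotropic subspaces. Section \ref{sec-geometry} contains the geometry. Proposition \ref{prop-converse} relates $\mcJ_p$ to the curvature. Theorems \ref{thm-upper} and \ref{thm-lower} give the two halves of \eqref{eq-main}, and Theorem \ref{thm-torus} gives the metrics of finite type. A Schubert number is estimated in appendix \ref{sec-schubert}.

\section{Isolated zeros of differential ideals}\label{sec-ideal}
In this section, $K$ is an algebraically closed field of characteristic zero. We write $K[z]$ for the polynomial ring in the $d$ independent entries of a skew-symmetric $n\times n$ matrix $z=(z_{ab})$. Derivations need not be $K$-linear. We shall use the following fact \cite{Sei}: every derivation of a Noetherian $\Q$-algebra preserves each of its minimal primes.

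\subsection{Normal cones}
Let $z_0\in K^d$ be an isolated zero of an ideal $\mfa\subset K[z]$, and let $\mcO$ be the local ring at $z_0$. The ideal $\mfa\mcO$ is primary to the maximal ideal, so that
\[
 G:=\bigoplus_{i\geq0}\mfa^i\mcO/\mfa^{i+1}\mcO
\]
is a finitely generated $K$-algebra of dimension $d$. For each $z_0$, fix a minimal prime $\mfp$ of $G$ such that $B:=G/\mfp$ has dimension $d$. Then $B$ is a graded domain with $B_0=K$. It is generated by the classes $[f]\in B_1$ of the elements $f\in\mfa$, and these satisfy $[hf]=h(z_0)[f]$ for $h\in K[z]$.

The next lemma rests on the valuations that Rees \cite{Ree} attaches to an ideal.

\begin{lem}\label{lem-degree}
Let $f_1,\ldots,f_d\in\mfa$. Suppose that $\mfa$ has isolated zeros, and that at each of them the classes $[f_1],\ldots,[f_d]$ are algebraically independent over $K$. Then $K(z)$ is a finite extension of $K(f):=K(f_1,\ldots,f_d)$, and the number of isolated zeros is at most its degree.
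\end{lem}

\begin{proof}
The lowest homogeneous part of a polynomial relation between the $f_i$ would be a relation between the $[f_i]$. So the $f_i$ are algebraically independent, and the extension is finite.

Fix an isolated zero $z_0$. The ring $\mcO':=\mcO[\mfa/f_1]$ admits a homomorphism $\pi$ to the fraction field of $B$. It sends $h/f_1^i$, with $h\in\mfa^i\mcO$, to the class of $h$ in $B_i$ divided by $[f_1]^i$. In particular,
\[
 \pi(z)=z_0\,,\qquad \pi(f_1)=0\,,\qquad \pi(f_i/f_1)=[f_i]/[f_1]\,.
\]
The kernel of $\pi$ on $K[f_1,f_2/f_1,\ldots,f_d/f_1]$ is therefore the ideal $(f_1)$.

Choose a valuation ring of $K(z)$ that dominates the localisation of $\mcO'$ at $\ker\pi$. Its centre on $K[z]$ is $z_0$. Its intersection with $K(f)$ dominates, and hence equals, the discrete valuation ring $K[f_1,f_2/f_1,\ldots,f_d/f_1]_{(f_1)}$, which does not depend on $z_0$. Distinct isolated zeros thus give distinct extensions to $K(z)$ of a single valuation of $K(f)$. There are at most $[K(z):K(f)]$ such extensions.
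\end{proof}

\subsection{Vanishing along a general subspace}
For a linear subspace $\Pi$, we denote by $I_\Pi$ the ideal of polynomials that vanish on it. The following argument is the one behind generic initial ideals \cite{Gal}.

\begin{lem}\label{lem-borel}
Let $E$ be a space of forms of degree $r$ in $N$ variables over an algebraically closed field of characteristic zero. Suppose that $s\leq N$ and $\dim E<\binom{s+2}{3}$. Then $E\cap I_\Pi^3=0$ for all $\Pi$ in a non-empty Zariski open subset of $\Gr(s,N)$.
\end{lem}

\begin{proof}
The condition $E\cap I_\Pi^3\neq0$ is closed in the pair $(E,\Pi)$. Hence the spaces $E$ of the given dimension that satisfy it for every $\Pi$ form a closed $\GL_N$-invariant subset of a Grassmannian. We must show that this subset is empty.

If it is not, it contains a Borel-fixed point $E$. Such a space is spanned by monomials, and is stable under replacing a factor $x_j$ of a monomial by $x_i$ with $i<j$. Taking $\Pi=\{x_{s+1}=\ldots=x_N=0\}$, we find a monomial of $E$ with three factors among $x_{s+1},\ldots,x_N$. These factors can be replaced by any cubic monomial in $x_1,\ldots,x_s$. This gives $\dim E\geq\binom{s+2}{3}$, a contradiction.
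\end{proof}

\subsection{Ideals of curvature type}
Let $e_1,\ldots,e_n,e^1,\ldots,e^n$ be a basis of $K^{2n}$, and put
\begin{equation}\label{eq-X}
 X_a:=e_a+\sum_b z_{ab}\,e^b\,,\qquad a=1,\ldots,n\,.
\end{equation}

\begin{ass}\label{ass-type}
For each $j\geq0$, we are given a $(j+4)$-linear form $T^{j}$ on $K^{2n}$ that has the symmetries of a Riemann tensor in its last four arguments. Its \emph{components of order $j$} are the polynomials
\[
 T^j_{a_1\ldots a_{j+4}}:=T^j(X_{a_1},\ldots,X_{a_{j+4}})\in K[z]\,.
\]
Let $\mfa_j$ be the ideal generated by the components of order at most $j$, with $\mfa_{-1}:=0$, and let $\mfa:=\bigcup_j\mfa_j$. We assume that
\begin{enumerate}
\item[(i)] there are derivations $D_1,\ldots,D_n$ of $K[z]$ such that $D_aT^j_{a_1\ldots a_{j+4}}\equiv T^{j+1}_{aa_1\ldots a_{j+4}}$ modulo $\mfa_j$;
\item[(ii)] modulo $\mfa_{j-1}$, the components of order $j$ are symmetric in their first $j$ indices.
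\end{enumerate}
\end{ass}

\begin{prop}\label{prop-count}
Under Assumptions \ref{ass-type}, the number of isolated zeros of $\mfa$ is at most
\begin{equation}\label{eq-bound}
 \min\left\{\frac{(d+3)!}{6}\,,\;2^d\,(d^2+3d)^{3sn}\right\},\qquad\text{where } s:=\lceil(3n^2)^{1/3}\rceil\,.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a filtration.} Fix an isolated zero, and let $Q$ be the fraction field of the corresponding domain $B$. By (i), each $D_a$ preserves $\mfa$. It therefore acts on $G$ as a derivation of degree zero. Since it preserves $\mfp$, it also acts on $B$ and on $Q$, and it preserves $B_0=K$. Consequently, the Lie derivative
\[
 L_a(v\,\dd w):=(D_av)\,\dd w+v\,\dd(D_aw)
\]
is well defined on the space of differentials $\Omega:=\Omega_{Q/K}$, which has dimension $d$ over $Q$.

Let $\Omega_j$ be the $Q$-span of the $\dd[f]$ with $f\in\mfa_j$. It is spanned by the differentials of the classes of the components of order at most $j$, and $\bigcup_j\Omega_j=\Omega$. By (i), for $j\geq0$, the space $\Omega_{j+1}$ is spanned by $\Omega_j$ and the $L_a\Omega_j$. So $\Omega_j=\Omega_{j-1}$ implies $\Omega_{j+1}=\Omega_j$, and it follows that
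\begin{equation}\label{eq-growth}
 \dim\Omega_j\geq\min\{j+1,d\}\,.
\end{equation}

\emph{Step 2: the first bound.} There are finitely many isolated zeros, and a $K$-vector space is not a finite union of proper subspaces. By \eqref{eq-growth}, we can therefore choose $f_1,\ldots,f_d$ in succession, with $f_i$ a $K$-linear combination of components of order at most $i-1$, so that $\dd[f_1],\ldots,\dd[f_d]$ are linearly independent at every isolated zero. The classes $[f_i]$ are then algebraically independent. As $\deg f_i\leq i+3$, Lemma \ref{lem-degree} and B\'ezout's theorem give the first bound.

\emph{Step 3: selection of components.} For $x,y,w$ in $n$-space, consider the $\Omega$-valued form
\[
 \Phi_j(x,y,w):=\sum x^{a_1}\cdots x^{a_j}\,y^{b}w^{c}w^{k}y^{l}\;\dd\big[T^j_{a_1\ldots a_jbckl}\big]\,.
\]
A curvature tensor is determined by its sectional curvatures. Together with (ii), this shows that $\lambda\mapsto\lambda\circ\Phi_j$ embeds $(\Omega_j/\Omega_{j-1})^*$ as a space $E_j$ of forms of degree $j+4$ in $3n$ variables. We have $\dim E_j\leq d<s^3/6<\binom{s+2}{3}$ and $s\leq3n$.

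Embed the finitely many fields $Q$ in one algebraically closed field, and apply Lemma \ref{lem-borel}. Rational points are Zariski dense in a Grassmannian. So there is an $s$-dimensional subspace $\Pi_0\subset(\Q^n)^3$ such that $E_j\cap I_{\Pi_0}^3=0$ for all $j<d$ and all isolated zeros. It is contained in $\Pi\times\Pi\times\Pi$ for some subspace $\Pi\subset\Q^n$ of dimension $t\leq3s$.

Change the $e_a$ by an element of $\GL_n(\Q)$, and the $e^a$ by its contragredient. This induces a linear change of the variables $z$, and allows us to assume that $\Pi$ is spanned by the first $t$ coordinate vectors. Then every non-zero element of $E_j$ contains a monomial of degree at most two in the variables $x^a,y^a,w^a$ with $a>t$. Dually, the coefficients of such monomials in $\Phi_j$ span $\Omega_j/\Omega_{j-1}$.

Let $\mcP$ be the $K$-span of the components of order less than $d$ in which at most two indices exceed $t$. Since $\Omega_{d-1}=\Omega$, we have shown that the $\dd[f]$ with $f\in\mcP$ span $\Omega$ at every isolated zero. As in Step 2, there are $f_1,\ldots,f_d\in\mcP$ to which Lemma \ref{lem-degree} applies.

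\emph{Step 4: the second bound.} Call $z_{ab}$ \emph{special} if $a\leq t$ or $b\leq t$. The number $t'$ of special variables is at most $3sn$. By \eqref{eq-X}, the vectors $X_1,\ldots,X_t$ involve special variables only. Each $f_i$ therefore has degree at most $d+3$ in the special variables, and degree at most $2$ in the others. B\'ezout's theorem on $\mathbb{P}^{t'}\times\mathbb{P}^{d-t'}$ bounds the number of points in a general fibre of $(f_1,\ldots,f_d)$, and gives
\[
 [K(z):K(f)]\leq\binom{d}{t'}(d+3)^{t'}\,2^{d-t'}\leq 2^d(d^2+3d)^{3sn}\,.\qedhere
\]
\end{proof}

\section{Common isotropic subspaces of five $2$-forms}\label{sec-forms}
Let $(V,g)$ be a Euclidean space of even dimension, and let $\beta\subset V^\C$ be maximal isotropic. A tangent vector at $\beta$ to the variety of such subspaces is a linear map $\psi:\beta\to\bar\beta$ for which $\psi(X,Y):=g(\psi X,Y)$ is skew-symmetric. For a multilinear form $F$ on $V^\C$, the first variation of $F|_\beta$ is
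\[
 \delta_\psi F(X,Y,\ldots):=F(\psi X,Y,\ldots)+F(X,\psi Y,\ldots)+\ldots\,,\qquad X,Y,\ldots\in\beta\,.
\]
The conjugate of a $2$-form $F$ is defined by $\bar F(X,Y):=\overline{F(\bar X,\bar Y)}$.

\begin{prop}\label{prop-forms}
Let $u\geq11$, $\ell\in\{0,1,2\}$ and $\dim V=2(3u-2+\ell)$. There are complex $2$-forms $F_0,\ldots,F_4$ on $V$, with coefficients in $\Q(\mathrm{i})$ in an orthonormal basis, and at least $(4/3)^{u(u-1)}8^{-u}$ maximal isotropic subspaces $\beta$ of the same orientation, such that
\begin{enumerate}
\item[(a)] $F_0,\ldots,F_4$ vanish on $\beta$;
\item[(b)] if $\delta_\psi F_0=\ldots=\delta_\psi F_4=0$, then $\psi=0$;
\item[(c)] some subspace $\beta'\subset\beta$ lies in the kernels of $F_1,\ldots,F_4$, and every non-trivial linear combination of $\bar F_0,\ldots,\bar F_4$ has rank at least six on $\beta'$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m:=3u-2$ and $V=\R^{2m}\oplus\R^{2\ell}$. Write $\C^{2m}=W\oplus\bar W$ for the standard isotropic splitting, and identify $\bar W$ with $W^*$ by means of $g$. Choose general forms $F_1,\ldots,F_4,F'\in\wedge^2W^*$ over $\Q(\mathrm{i})$. Extend $F_1,\ldots,F_4$ to $V^\C$ so that their kernels contain $\bar W\oplus\C^{2\ell}$. We need two consequences of generality.

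First, the forms of corank at least four have codimension at least six in $\wedge^2W^*$. So every non-trivial combination of $F_1,\ldots,F_4,F'$ has rank at least $m-3$ on $W$.

Second, $F_1,\ldots,F_4$ define a general section of the globally generated bundle $(\wedge^2U^*)^{\oplus4}$ on the Grassmannian of $u$-dimensional subspaces $U\subset W$. The rank of this bundle and the dimension of the Grassmannian both equal $2u(u-1)$. The zeros of the section are therefore transversal, and are counted by the top Chern class. By Lemma \ref{lem-schubert}, there are at least $(4/3)^{u(u-1)}8^{-u}$ of them.

The subspace $\tilde W:=\{w+F'(w,\cdot):w\in W\}$ is an isotropic complement to $\bar W$ in $\C^{2m}$. Let $H$ be a skew-adjoint endomorphism of $V^\C$, defined over $\Q(\mathrm{i})$, that equals $1$ on $\tilde W$, equals $-1$ on $\bar W$, and has the eigenvalues $\pm2,\ldots,\pm(\ell+1)$ on $\C^{2\ell}$. Put $F_0(X,Y):=g(HX,Y)$. For $w\in W$ we have $Hw=w+2F'(w,\cdot)$, so that $F_0|_W=2F'$.

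For each zero $U$ of the section, define
\[
 \beta:=\tilde U\oplus U^\circ\oplus L\,.
\]
Here $\tilde U\subset\tilde W$ is the lift of $U$, $U^\circ\subset\bar W$ is its annihilator, and $L\subset\C^{2\ell}$ is the sum of the eigenlines with positive eigenvalue. These subspaces are maximal isotropic. They have the same orientation because the Grassmannian is connected. They are also $H$-invariant, and (a) follows.

If $X,Y\in\beta$ are eigenvectors of $H$ with eigenvalues $\lambda,\mu$, then $\delta_\psi F_0(X,Y)=-(\lambda+\mu)\psi(X,Y)$. Thus $\delta_\psi F_0=0$ forces $\psi$ to pair only $\tilde U$ with $U^\circ$. In other words, $\psi$ is induced by a tangent vector to the Grassmannian at $U$. The restrictions of $\delta_\psi F_1,\ldots,\delta_\psi F_4$ to $\tilde U$ then form the derivative of the section along that vector. Transversality gives (b).

Finally, take $\beta':=U^\circ$, which has codimension $u$ in $\bar W$. A non-trivial combination of $\bar F_0,\ldots,\bar F_4$ has rank at least $m-3$ on $\bar W$. Its rank on $\beta'$ is therefore at least $m-3-2u=u-5\geq6$, which proves (c).
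\end{proof}

\section{Differential geometry of orthogonal complex structures}\label{sec-geometry}

\subsection{Integrability conditions}
Let $\alpha\subset T^\C M$ be a maximal isotropic subbundle. For sections $A,B,C$ of $\alpha$, put
\[
 \sigma(A,B,C):=g(\nabla_AB,C)\,.
\]
This tensor is the part of the intrinsic torsion of $\alpha$ that obstructs integrability. We also put
\[
 \mcY_p:=\left\{\alpha\in\mcZ_p:\ (\nabla^jR)|_\alpha=0\ \text{ for all } j\geq0\right\},
\]
where all the arguments of $\nabla^jR$ are restricted to $\alpha$. The next lemma is well known. See \cite{Gra} for the condition on $R$, and \cite{HM} and \cite[\S5.1]{TC} for the formulation in terms of pure spinors.

\begin{lem}\label{lem-geodetic}
The bundle $\alpha$ is an OCS if and only if $\sigma=0$. Moreover, $\mcJ_p\subset\mcY_p$ for every $p$.
\end{lem}

\begin{proof}
The tensor $\sigma$ is skew-symmetric in $B,C$. It is symmetric in $A,B$ exactly when $\alpha$ is involutive, and a tensor with both symmetries vanishes. If $\sigma=0$, then $\nabla_A$ preserves the sections of $\alpha$ for all $A\in\alpha$. Hence $R|_\alpha=0$. Also, if a tensor field $T$ vanishes on $\alpha$, then so does $\nabla T$.
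\end{proof}

Choose a local frame $e_a,e^a$ of $T^\C M$ with $g(e_a,e_b)=g(e^a,e^b)=0$ and $g(e_a,e^b)=\delta_a^b$. The vectors \eqref{eq-X} span a maximal isotropic subspace, and $z$ is an affine chart on one component of each twistor fibre. A constant change of frame brings any finite subset of that component, over a given point, into the chart.

Keeping $z$ constant, write
\[
 \nabla_{X_a}X_b=\sum_c\left(\sigma_{abc}\,e^c+\Gamma_{ab}^c\,X_c\right).
\]
The coefficients are polynomials in $z$ over the smooth functions on $M$, and $\sigma_{abc}$ is skew-symmetric in $b,c$. By Lemma \ref{lem-geodetic}, a section $z=z(x)$ is an OCS if and only if
\begin{equation}\label{eq-pde}
 X_az_{bc}+\sigma_{abc}=0\,.
\end{equation}

Let $D_a$ be the derivation of this polynomial ring that acts as $X_a$ on functions and satisfies $D_az_{bc}=-\sigma_{abc}$. For the pull-back of $\nabla$, we have $\nabla_{D_a}X_b=\sum_c\Gamma_{ab}^cX_c$. The components $T_{b\ldots}:=T(X_b,\ldots)$ of a covariant tensor field thus satisfy
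\begin{equation}\label{eq-DT}
 D_aT_{b\ldots}=(\nabla T)_{ab\ldots}+\sum_c\Gamma_{ab}^c\,T_{c\ldots}+\ldots\,,
\end{equation}
with one sum for each index. Further,
\begin{equation}\label{eq-bracket}
 [D_a,D_b]-\sum_c(\Gamma_{ab}^c-\Gamma_{ba}^c)D_c=-\sum_{k<l}g\big(R(X_a,X_b)X_k,X_l\big)\,\frac{\partial}{\partial z_{kl}}\,.
\end{equation}
Indeed, the left-hand side is vertical because $\nabla$ is torsion-free. Its coefficients are found by pairing $R(X_a,X_b)X_k=[\nabla_{D_a},\nabla_{D_b}]X_k-\nabla_{[D_a,D_b]}X_k$ with $X_l$.

\paragraph{Generic points}
Let $\mathcal{A}$ be the $\Q$-algebra generated by the connection coefficients of the frame and by their iterated derivatives along the frame. It is countable, and contains the frame components of every $\nabla^jR$. Call a point $p$ \emph{generic} if every function in $\mathcal{A}$ that vanishes at $p$ vanishes near $p$. The boundary of a zero set is nowhere dense, so generic points are dense by Baire's theorem.

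At a generic point $p$, the germs of elements of $\mathcal{A}$ generate a field $K_0$ of smooth germs. Evaluation at $p$ embeds $K_0$ in $\C$, and the $D_a$ are derivations of $K_0[z]$. Let $\mfa\subset K_0[z]$ be the ideal generated by the components of all the $\nabla^jR$. It is preserved by the $D_a$, by \eqref{eq-DT}. Its complex zeros are the points of $\mcY_p$ in the chart.

\begin{prop}\label{prop-converse}
Let $p$ be generic. Within the chart, every smooth point of the reduced variety $\mcY_p$ belongs to $\mcJ_p$. Consequently, every isolated point of $\mcJ_p$ in the chart is isolated in $\mcY_p$.
\end{prop}

\begin{proof}
The radical $\mfr$ of $\mfa$ is preserved by the $D_a$. Since the characteristic is zero, it generates the ideal of $\mcY_p$ in $\C[z]$. Let $z_0$ be a smooth point at which $\mcY_p$ has codimension $c$. Choose $f_1,\ldots,f_c\in\mfr$ with independent differentials at $z_0$. They generate $\mfr\,\C[z]$ at $z_0$. Ideal quotients commute with extension of the field, so there is $h\in K_0[z]$ with $h(z_0)\neq0$ and $h\,\mfr\subset(f_1,\ldots,f_c)$.

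An identity in $K_0[z]$ is an identity between germs. Therefore, near $(p,z_0)$, the equations $f_i=0$ define a smooth submanifold $Y\subset M\times\C^d$, submersive over $M$, on which the $D_af_i$ and the components of $R$ vanish.

The $D_a$ and the $\partial/\partial\bar z_{bc}$ span the $(0,1)$-vectors of the twistor almost complex structure on $M\times\C^d$ \cite{AHS,OR}. The $\dd f_i$ are of type $(1,0)$ along $Y$, so $Y$ is an almost complex submanifold. The $D_a$ commute with the $\partial/\partial\bar z_{bc}$, and so \eqref{eq-bracket} shows that the Nijenhuis tensor vanishes along $Y$. By the Newlander--Nirenberg theorem, $Y$ is a complex manifold of dimension $n+d-c$. Its fibre over $p$ is a complex submanifold of dimension $d-c$.

Take an $n$-dimensional complex submanifold of $Y$ through $(p,z_0)$ that is transversal to this fibre. Locally, it is the graph of a section $z(x)$. The condition that the graph be complex is \eqref{eq-pde}. Hence $z_0\in\mcJ_p$.

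The last assertion follows because a non-isolated point of $\mcY_p$ is a limit of smooth points different from it.
\end{proof}

\subsection{The upper bound}
\begin{thm}\label{thm-upper}
The number $\nu_n$ is at most \eqref{eq-bound}. In particular, $\nu_3\leq120$ and
\[
 \log_2\nu_n\leq\tfrac12n^2+O(n^{5/3}\log n)\,.
\]
\end{thm}

\begin{proof}
Take finitely many isolated OCSs of the same orientation that are pairwise distinct at some point. Choose a chart that contains their values there. At a nearby generic point $p$, their values are still distinct and still lie in the chart. By Proposition \ref{prop-converse}, they are isolated complex zeros of $\mfa$. They are therefore defined over the algebraic closure $K$ of $K_0$ in $\C$. The derivations $e_a,e^a$ extend to $K$, and so the $D_a$ extend to $K[z]$.

It remains to check Assumptions \ref{ass-type} for $T^j:=\nabla^jR$. Condition (i) is \eqref{eq-DT}. By the Ricci identity, exchanging two adjacent derivatives changes $\nabla^jR$ by a sum of terms, each a single contraction between $\nabla^iR$ and $\nabla^{j-2-i}R$ for some $i$. The inverse metric is $\sum_c(X_c\otimes e^c+e^c\otimes X_c)$. So in every resulting product, one factor has all of its arguments among the $X_a$, and belongs to $\mfa_{j-2}$. This proves (ii), and Proposition \ref{prop-count} applies.
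\end{proof}

\begin{cor}
Suppose that $\mcJ_p$ has more points of one orientation than the bound \eqref{eq-bound}. Then every neighbourhood of $p$ contains a point $q$ for which $\mcJ_q$ is infinite.
\end{cor}

\begin{proof}
Otherwise, every OCS on a small neighbourhood of $p$ would be isolated.
\end{proof}

\subsection{Nilmanifolds with many isolated structures}
\begin{thm}\label{thm-lower}
Let $n\geq36$ and $u:=\lfloor n/3\rfloor-1$. There is a compact $2$-step nilmanifold of dimension $2n$, with an invariant metric, that carries at least $(4/3)^{u(u-1)}8^{-u}$ invariant OCSs of the same orientation. Each of them is isolated among all local OCSs, invariant or not.
\end{thm}

\begin{proof}
Write $n=3u+3+\ell$, and take $V$ and $F_0,\ldots,F_4$ from Proposition \ref{prop-forms}. Let $\mfz$ be a Euclidean space of dimension ten. Let $\zeta_0,\ldots,\zeta_4$ be a basis of a maximal isotropic subspace $\mfz_+\subset\mfz^\C$, with $g(\zeta_i,\bar\zeta_j)=\delta_{ij}$. Make the orthogonal sum $\mfn:=V\oplus\mfz$ into a real Lie algebra by declaring $\mfz$ to be central and setting
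\[
 [X,Y]:=\sum_{i=0}^4\left(F_i(X,Y)\,\bar\zeta_i+\bar F_i(X,Y)\,\zeta_i\right),\qquad X,Y\in V^\C\,.
\]
The structure constants are rational if the real and imaginary parts of the $\zeta_i$ are used as a basis of $\mfz$. By Malcev's criterion, the simply connected group has a lattice. We give the quotient the invariant metric $g$.

Let $\beta$ be one of the subspaces of Proposition \ref{prop-forms}. By (a) and (c), we have $[\beta,\beta]=\mfz_+$. Hence $\alpha:=\beta\oplus\mfz_+$ is a maximal isotropic subalgebra of $\mfn^\C$, and defines an invariant OCS.

Take an invariant frame with $e_a\in\alpha$ and $e^a\in\bar\alpha$. The components of the $\nabla^jR$ now have constant coefficients, and generate an ideal $\mfa\subset\C[z]$ that vanishes at $z=0$. Let $E\subset\wedge^2\alpha^*$ be the common kernel of the differentials at $0$ of its elements. We shall show that $E=0$. Then $\alpha$ is isolated in $\mcY_p$ for every $p$, and so in $\mcJ_p$ by Lemma \ref{lem-geodetic}.

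\emph{Step 1: every $\psi\in E$ vanishes on $\beta\times\beta$.} For a $2$-step nilpotent group, the difference
\[
 g(R(A,B)B,A)+\tfrac34\,g([A,B],[A,B])
\]
is homogeneous quadratic in the $\mfz$-components of $A$ and $B$; see the curvature formulae in \cite{Ebe}. Also, $g([A,B],[A,B])=2\sum_iF_i(A,B)\bar F_i(A,B)$, where the forms are evaluated on the $V$-components. Substitute $A=X+\varepsilon\psi X$ and $B=Y+\varepsilon\psi Y$ with $X,Y\in\beta$. The term of order $\varepsilon$ gives
\begin{equation}\label{eq-syzygy}
 \sum_{i=0}^4\bar F_i(X,Y)\;\delta_{\psi'}F_i(X,Y)=0\,,\qquad\text{where }\psi':=\psi|_{\beta\times\beta}\,.
\end{equation}

Regard the $\bar F_i(X,Y)$ as five quadrics on $\beta\times\beta$. Their differentials are dependent only if $X$ and $Y$ both lie in the kernel of a non-trivial combination of the $\bar F_i|_\beta$. By (c), this happens in codimension at least $2\cdot6-4=8$. So the common zero set of the quadrics has codimension five, and they form a regular sequence. The relation \eqref{eq-syzygy} is therefore a Koszul relation:
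\[
 \delta_{\psi'}F_i=\sum_jc_{ij}\,\bar F_j|_\beta\,,\qquad c_{ij}=-c_{ji}\in\C\,.
\]
For $i\geq1$, the left-hand side vanishes on $\beta'$, since $\beta'\subset\ker F_i$. By (c), we get $c_{ij}=0$ for $i\geq1$, and hence for all $i$ by skew-symmetry. Now (b) gives $\psi'=0$.

\emph{Step 2: $E=0$.} The derivation $D_a$ acts on $\C[z]$ as the vector field $-\sum_{b<c}\sigma_{abc}\,\partial/\partial z_{bc}$. This field vanishes at $0$ and preserves $\mfa$, so its linear part preserves $E$. That is, for $\psi\in E$ and $A\in\alpha$, the form $\delta_\psi\sigma(A,\cdot,\cdot)$ belongs to $E$. Here $\sigma(A,B,C)=g(\nabla_AB,C)$ is viewed as a trilinear form on $\mfn^\C$. By Step 1,
\begin{equation}\label{eq-dsigma}
 \delta_\psi\sigma(A,X,Y)=0\qquad\text{for all }A\in\alpha\text{ and }X,Y\in\beta\,.
\end{equation}

Put $\tau(A,B,C):=g([A,B],C)$, so that
\[
 \tau(A,B,C)=\sigma(A,B,C)-\sigma(B,A,C)\,,\qquad 2\sigma(A,B,C)=\tau(A,B,C)-\tau(B,C,A)+\tau(C,A,B)\,.
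\]
By Step 1, $\psi$ maps $\beta$ into $\mfz^\C$. Hence $\delta_\psi\tau(X,Y,A)=\psi(A,[X,Y])$ for $X,Y\in\beta$ and $A\in\alpha$. If $A\in\beta$, this vanishes by the first identity and \eqref{eq-dsigma}. If $A\in\mfz_+$, then $\delta_\psi\tau(A,X,Y)=\delta_\psi\tau(Y,A,X)=0$, because $A$ is central and brackets are orthogonal to $V$. So it vanishes by the second identity and \eqref{eq-dsigma}.

Since $[\beta,\beta]=\mfz_+$, we have shown that $\psi$ vanishes on $\alpha\times\mfz_+$. Together with Step 1, this gives $\psi=0$.
\end{proof}

Theorems \ref{thm-upper} and \ref{thm-lower} prove \eqref{eq-main}.

\subsection{Metrics of finite type}
The nilmanifolds above also carry continuous families of OCSs, which come from isotropic subspaces $U$ of smaller dimension. To obtain metrics of finite type, we use a classical fact about pencils of quadrics \cite{Rei}. If $a_1,\ldots,a_{2n-1}$ are distinct, then there are exactly $4^{n-1}$ subspaces $P\subset\C^{2n-1}$ of dimension $n-1$ that are isotropic for both
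\begin{equation}\label{eq-pencil}
 \sum_ix_i^2\qquad\text{and}\qquad\sum_ia_ix_i^2\,.
\end{equation}
For $n=3$, these are the sixteen lines on a quartic del Pezzo surface.

\begin{thm}\label{thm-torus}
Let $n\geq3$, and let $a_1,\ldots,a_{2n-1}>1$ be distinct. The metric
\[
 g=\dd r^2+\sum_{i=1}^{2n-1}(a_i+\cos r)\,\dd x_i^2
\]
on $(\R/2\pi\mathbb{Z})^{2n}$ has exactly $4^{n-1}$ OCSs of each orientation on every non-empty connected open set. They are globally defined, and are pairwise distinct at every point. In particular, $k_n\geq4^{n-1}$.
\end{thm}

\begin{proof}
Put $h:=\cos r$, and identify the complexified kernel of $\dd r$ with $\C^{2n-1}$. Every maximal isotropic subspace of a tangent space has the form
\begin{equation}\label{eq-alpha}
 \alpha=P\oplus\C\,(\partial_r+N)\,.
\end{equation}
Here $P\subset\C^{2n-1}$ is $g$-isotropic of dimension $n-1$, its orthogonal in $\C^{2n-1}$ is $P^\perp=P\oplus\C N$, and $g(N,N)=-1$. Given $P$, the vector $N$ is determined modulo $P$ up to sign, and the two signs give opposite orientations.

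Suppose that $P$ is isotropic for both forms \eqref{eq-pencil}. Then it is $g$-isotropic for all $r$, and $N$ can be chosen as a smooth function of $h\in[-1,1]$. Constant vector fields in $P$ commute with each other and with $\partial_r\pm N$. We thus obtain $4^{n-1}$ global OCSs of each orientation, pairwise distinct everywhere.

Conversely, let \eqref{eq-alpha} be the value of an OCS at a point where $h'\neq0$. Let $S$ be the diagonal endomorphism of $\C^{2n-1}$ with the distinct eigenvalues $\kappa_i:=h'/(2(a_i+h))$, and put
\[
 q(X,Y):=g(SX,Y)=\tfrac12h'\sum_iX_iY_i\,,\qquad\lambda:=h''/h'\,.
\]
The curvature operator of this multiply warped product is diagonal. The sectional curvature is $-\kappa_i\kappa_j$ on $\partial_i\wedge\partial_j$, and $\kappa_i^2-\lambda\kappa_i$ on $\partial_r\wedge\partial_i$.

For $Y\in P^\perp$, let $b(Y)$ be the coefficient of $N$ in $Y$, so that $Y+b(Y)\partial_r\in\alpha$. The condition $R|_\alpha=0$ gives
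\begin{equation}\label{eq-torus}
 q(X,Y)^2-q(X,X)\,q(Y,Y)+b(Y)^2\big(g(SX,SX)-\lambda\,q(X,X)\big)=0
\end{equation}
for all $X\in P$ and $Y\in P^\perp$.

Suppose that $q|_P\neq0$. Taking $Y\in P$ shows that $q|_P$ has rank one, so its kernel $P_0$ has dimension $n-2\geq1$. Choose $X'\in P$ with $q(X',X')=1$, and let $X\in P_0$. Polarising \eqref{eq-torus} in its first variable, at the pair $(X,X')$, we obtain
\[
 q(X,Y)\,q(X',Y)=-b(Y)^2\,g(SX,SX')\qquad\text{for all }Y\in P^\perp\,.
\]
The linear form $q(X',\cdot)$ is not a multiple of $b$, so both sides must vanish identically. Thus $q(X,\cdot)=0$ on $P^\perp$, which means that $SX\in P$. Also $q(SX,X')=g(SX,SX')=0$, so that $SX\in P_0$. Hence the isotropic space $P_0$ contains an eigenvector of $S$. This is impossible, since the eigenvectors of $S$ are multiples of the $\partial_i$.

Therefore $q|_P=0$, and $P$ is isotropic for both forms \eqref{eq-pencil}. By continuity, the same holds at the points where $h'=0$. By connectedness, the OCS coincides with one of those constructed above.
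\end{proof}

\appendix
\section{A Schubert number}\label{sec-schubert}
We use standard facts of Schubert calculus, for which see \cite[Chapter 14]{Ful}.

\begin{lem}\label{lem-schubert}
Let $u\geq2$, let $U$ be the tautological bundle on $\Gr(u,3u-2)$, and put $b:=\binom u2$. Then
\[
 \int c_b(\wedge^2U^*)^4\;\geq\;(4/3)^{2b}\,8^{-u}\,.
\]
\end{lem}

\begin{proof}
In terms of the Chern roots of $U^*$, we have $c_b(\wedge^2U^*)=\prod_{i<j}(x_i+x_j)$. This is the Schur polynomial $s_\rho$ of the partition $\rho=(u-1,\ldots,1,0)$. Write $s_\rho^2=\sum_\lambda m_\lambda s_\lambda$. The partitions that occur are dominated by $2\rho$, and so fit in the $u\times(2u-2)$ rectangle. There are at most $\binom{3u-2}{u}\leq8^u$ of them.

The $\mathrm{SL}_u$-module $V_\rho$ is self-dual. Hence $m_\lambda$ is unchanged when $\lambda$ is replaced by its complement in the rectangle. By the duality of Schubert classes, the integral equals $\sum_\lambda m_\lambda^2$.

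Weyl's dimension formula and the inequality of arithmetic and geometric means give
\[
 \dim V_\lambda=\prod_{i<j}\left(1+\frac{\lambda_i-\lambda_j}{j-i}\right)\leq\left(1+\frac{\varphi(\lambda)}{b}\right)^{b},\qquad\text{where }\varphi(\lambda):=\sum_{i<j}\frac{\lambda_i-\lambda_j}{j-i}\,.
\]
The coefficient of $\lambda_i$ in $\varphi$ is $\sum_{k=1}^{u-i}1/k-\sum_{k=1}^{i-1}1/k$, which decreases with $i$. So $\varphi$ is monotone for the dominance order, and $\varphi(\lambda)\leq\varphi(2\rho)=2b$ whenever $m_\lambda\neq0$. Thus $\dim V_\lambda\leq3^b$.

Since $\sum_\lambda m_\lambda\dim V_\lambda=(\dim V_\rho)^2=4^b$, we obtain $\sum_\lambda m_\lambda\geq(4/3)^b$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
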